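\documentclass[a4paper,11pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm, enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Matt}{T}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Vect}{span}
\renewcommand{\setminus}{\smallsetminus}
\def\F{\mathbb{F}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\title{Spaces of triangularizable matrices: A short proof of the dimension bound over all non-quadratically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\thispagestyle{plain}
\maketitle

\begin{abstract}
For a field $\F$, let $t_n(\F)$ be the largest dimension of a linear space of $n$-by-$n$ matrices that are all triangularizable over $\F$. De Seguins Pazzis has shown that $t_n(\F)=\frac{n(n+1)}{2}$ for every non-quadratically closed field other than $\F_2$, the last step being the case of perfect fields with characteristic $2$.

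We give a one-page proof of this equality, by a double count on the cube $\{0,1\}^n$. The argument is the same for all fields, and it includes $\F_2$, for which the equality had been conjectured. In an independent part, we give a short proof of the companion theorem on adapted vectors in characteristic $2$.
\end{abstract}

\section{Introduction}

Throughout, $\F$ denotes a field. We write $\Mat_n(\F)$ for the algebra of $n$-by-$n$ matrices over $\F$, and $\Matt_n(\F)$ for the subalgebra of the upper-triangular ones.

Following \cite{dSPI}, we call a linear space of square matrices, or of endomorphisms of a finite-dimensional vector space, \textbf{weakly triangularizable} if each of its elements is triangularizable over $\F$, that is, has a characteristic polynomial that splits over $\F$. The largest dimension of such a subspace of $\Mat_n(\F)$ is denoted by $t_n(\F)$, with $t_0(\F)=0$. The example of $\Matt_n(\F)$ shows that $t_n(\F) \geq \frac{n(n+1)}{2}$.

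The problem of computing $t_n(\F)$ was raised by de Seguins Pazzis \cite{dSPI} as a counterpart to Gerstenhaber's theorem on spaces of nilpotent matrices \cite{Gerstenhaber}. The answer depends on the field. Say that $\F$ is \textbf{quadratically closed} if every polynomial of degree $2$ in $\F[t]$ has a root in $\F$. For such a field and $n \geq 2$, one can enlarge $\Matt_n(\F)$ by freeing the $(2,1)$ entry, so $t_n(\F)>\frac{n(n+1)}{2}$. For the other fields, here is what was known.

\begin{theo}[de Seguins Pazzis]\label{theo:known}
Suppose that $\F$ is not quadratically closed. Then $t_n(\F)=\frac{n(n+1)}{2}$ for all $n \geq 1$ in each of the following cases:
\begin{enumerate}[(a)]
\item $\F$ is not a finite field with characteristic $2$ \textup{\cite[Theorem 1.1]{dSPI}};
\item $\F$ is perfect with characteristic $2$, and $|\F|>2$ \textup{\cite[Theorem 1.3]{dSPIII}}.
\end{enumerate}
\end{theo}

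Point (b) is the main theorem of \cite{dSPIII}. It is proved there by an induction that carries, along with the bound, a statement on finite unions of subspaces. That proof uses a covering lemma, a vanishing lemma for homogeneous polynomials and trace duality. For $3$-by-$3$ matrices over $\F_4$ it also uses a classification theorem from \cite{dSPI}, which rests on the theory of primitive spaces of bounded rank matrices. The field $\F_2$ escapes these methods, and the equality for it is conjectured in \cite[Section 1]{dSPIII} and \cite[Section 1.3]{dSPfew2}.

Our main result contains both points of Theorem \ref{theo:known} and settles that conjecture.

\begin{theo}\label{theo:main}
If $\F$ is not quadratically closed, then $t_n(\F)=\frac{n(n+1)}{2}$ for all $n \geq 1$.
\end{theo}

The proof uses none of the tools listed above. From \cite{dSPIII} we keep the opening reduction, which we reprove: it is enough to find a line that is the range of few operators in the given space $S$. The new ingredient is the Evaluation Lemma, which says that if every line is the range of an operator in $S$, then evaluation at some vector maps $S$ onto the whole underlying space. When the reduction cannot be applied, two uses of this lemma give two vectors at which the values of an element of $S$ can be prescribed freely. We then prescribe the companion matrix of an irreducible quadratic polynomial. Companion matrices serve the same purpose in the Erasure Lemma of \cite{dSPI}.

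The article has two independent parts.
\begin{itemize}
\item Sections \ref{section:tools} and \ref{section:bound} contain the complete proof of Theorem \ref{theo:main}.
\item Section \ref{section:hurdles} concerns the second result of \cite{dSPIII}, on the existence of adapted vectors in characteristic $2$, which takes up Sections 4 to 7 there. We obtain it without induction, from another double count and an identity for three operators of rank $1$.
\end{itemize}
We do not address the classification of the spaces of dimension $t_n(\F)$, for which we refer to \cite{dSPI,dSPII}.

\section{Weakly adapted vectors, and the Evaluation Lemma}\label{section:tools}

\subsection{Notation}

From now on, $V$ is a vector space over $\F$ with finite dimension $n \geq 1$, and $V^\star$ is its dual space. For $\varphi \in V^\star$ and $x \in V$, we denote by $\varphi \otimes x$ the operator $y \mapsto \varphi(y)\,x$. Given a linear subspace $S$ of $\End(V)$, a vector $a \in V$ and a nonzero vector $x \in V$, we set
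$$Sa:=\{u(a) \mid u \in S\} \quad \text{and} \quad L_x:=\{\varphi \in V^\star : \varphi \otimes x \in S\}.$$
These are linear subspaces of $V$ and $V^\star$, respectively.

\subsection{The inductive method}

The next definition and lemma are taken from \cite[Section 2.2]{dSPIII}.

\begin{Def}
A nonzero vector $x$ is \textbf{weakly $S$-adapted} if $\dim L_x \leq 1$.
\end{Def}

\begin{lemma}\label{lemma:induction}
If a weakly triangularizable subspace $S$ of $\End(V)$ has a weakly adapted vector $x$, then $\dim S \leq n+t_{n-1}(\F)$.
\end{lemma}

\begin{proof}
The operators $u \in S$ such that $u(x) \in \F x$ form a subspace of codimension at most $n-1$ in $S$. Send each of them to the endomorphism it induces on $V/\F x$. This linear map has a weakly triangularizable image, and its kernel is $L_x \otimes x$. Hence $\dim S \leq (n-1)+t_{n-1}(\F)+1$.
\end{proof}

\subsection{The Evaluation Lemma}

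\begin{lemma}[Evaluation Lemma]\label{lemma:evaluation}
Let $S$ be a linear subspace of $\End(V)$ that contains an operator with range $\F x$ for every $x \in V \setminus \{0\}$. Then $Sa=V$ for some $a \in V$.
\end{lemma}

\begin{proof}
Identify $V$ with $\F^n$ and set $C:=\{0,1\}^n \setminus \{0\}$, so that $|C|=2^n-1$. We first check that
\begin{equation}\label{eq:cube}
\text{every linear hyperplane of $V$ contains at most $2^{n-1}-1$ points of $C$.}
\end{equation}
Indeed, take an equation of the hyperplane, and a coordinate that has a nonzero coefficient in it. Split $\{0,1\}^n$ into $2^{n-1}$ pairs of points that differ only in that coordinate. The hyperplane contains at most one point of each pair, and one of the points it contains is $0$.

For each $x \in C$, choose a nonzero form $\varphi_x$ with $\varphi_x \otimes x \in S$. We have $x \in Sa$ whenever $\varphi_x(a) \neq 0$, and by \eqref{eq:cube} this happens for at least $2^{n-1}$ points $a \in C$. So at least $2^{n-1}|C|$ pairs $(x,a) \in C^2$ satisfy $x \in Sa$. Hence, for some $a \in C$, the subspace $Sa$ contains at least $2^{n-1}$ points of $C$. By \eqref{eq:cube} it lies in no hyperplane, so $Sa=V$.
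\end{proof}

\section{The upper bound on the dimension}\label{section:bound}

\begin{prop}\label{prop:weaklyadapted}
If $\F$ is not quadratically closed, then every weakly triangularizable subspace $S$ of $\End(V)$ has a weakly adapted vector.
\end{prop}

\begin{proof}
Suppose that $\dim L_x \geq 2$ for every $x \neq 0$. The Evaluation Lemma gives a vector $a$ with $Sa=V$. Each $L_x$ contains a nonzero form that vanishes at $a$, so the lemma also applies to
$$S':=\{u \in S : u(a)=0\},$$
and it gives a vector $b$ with $S'b=V$. Since $V \neq \{0\}$, we have $a \neq 0$ and $b \notin \F a$.

Let $t^2-\alpha t-\beta$ be an irreducible polynomial of $\F[t]$. Choose $u \in S$ with $u(a)=b$, and then $v \in S'$ with $v(b)=\beta a+\alpha b-u(b)$. The operator $w:=u+v$ belongs to $S$ and satisfies
$$w(a)=b \quad \text{and} \quad w(b)=\beta a+\alpha b.$$
Thus the plane $\Vect(a,b)$ is invariant under $w$, and the restriction of $w$ to it has characteristic polynomial $t^2-\alpha t-\beta$. This contradicts the triangularizability of $w$.
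\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Proposition \ref{prop:weaklyadapted} and Lemma \ref{lemma:induction} give $t_n(\F) \leq n+t_{n-1}(\F)$ for all $n \geq 1$. Hence $t_n(\F) \leq \frac{n(n+1)}{2}$, and $\Matt_n(\F)$ attains this bound.
\end{proof}

\begin{Rem}
Let $\F$ be arbitrary, and suppose that no element of a subspace $S \subseteq \End(V)$ has the eigenvalue $1$. Then $a \notin Sa$ for all $a \neq 0$, so the Evaluation Lemma gives a nonzero $x$ with $L_x=\{0\}$. The count in Lemma \ref{lemma:induction} then yields $\dim S \leq \frac{n(n-1)}{2}$ by induction. This recovers the extension of Gerstenhaber's inequality due to Quinlan \cite{Quinlan} and de Seguins Pazzis \cite{dSPrank}.
\end{Rem}

\section{Adapted vectors in characteristic $2$}\label{section:hurdles}

In this section, $\F$ is a perfect field with characteristic $2$ that is not quadratically closed, and $|\F|>2$ (so $|\F| \geq 4$). We let $S$ be a weakly triangularizable subspace of $\End(V)$, with $n=\dim V \geq 3$.

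\subsection{Hurdles, and the statement}

We use the following terminology from \cite{dSPIII}.

\begin{Def}
A nonzero vector $x$ is \textbf{$S$-adapted} if no nonzero form in $L_x$ vanishes at $x$.

The space $S$ is a \textbf{hurdle} if there is a $2$-dimensional subspace $P$ of $V^\star$ such that $\varphi \otimes x \in S$ for all $\varphi \in P$ and all $x \in \Ker \varphi$.

A \textbf{$2$-complex} of $V$ is a list $(V_1,\dots,V_n)$ of linear subspaces with $\dim V_i=\lceil i/2 \rceil$ for all $i$.
\end{Def}

A hurdle has no adapted vector. The following strong converse combines Theorems 4.1 and 4.2 of \cite{dSPIII}.

\begin{theo}[de Seguins Pazzis]\label{theo:hurdle}
If $S$ is not a hurdle, then it has an adapted vector outside of the union of any given $2$-complex of $V$.
\end{theo}

We shall deduce it from a density statement. Given a basis $(e_1,\dots,e_n)$ of $V$ and a subset $\Lambda \subseteq \F$ with four elements, consider the \textbf{grid}
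$$\Omega:=\{\lambda_1 e_1+\cdots+\lambda_{n-1}e_{n-1}+e_n \mid \lambda_1,\dots,\lambda_{n-1} \in \Lambda\},$$
which has $N:=4^{n-1}$ points, all nonzero.

\begin{prop}\label{prop:density}
If $S$ is not a hurdle, then at least $N/4$ points of any grid $\Omega$ are $S$-adapted.
\end{prop}

We need two standard properties of grids.
\begin{enumerate}[(G1)]
\item \emph{A linear subspace of codimension $k \geq 1$ contains at most $N/4^k$ points of $\Omega$.} Indeed, its intersection with $e_n+\Vect(e_1,\dots,e_{n-1})$ is either empty or an affine subspace of dimension $n-1-k$, whose points are determined by $n-1-k$ suitably chosen coordinates $\lambda_i$.
\item \emph{A quadratic form on $V$ that vanishes at more than $N/2$ points of $\Omega$ is zero.} Indeed, setting the last coordinate to $1$ in a nonzero quadratic form gives a nonzero polynomial of degree at most $2$. By the Schwartz--Zippel lemma \cite{Schwartz}, a nonzero polynomial of degree at most $d$ in $m$ variables has at most $d\,|\Lambda|^{m-1}$ zeros in $\Lambda^m$.
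\end{enumerate}

\subsection{An identity for three operators of rank $1$}

The cubic polynomial in the next proof also appears in \cite[Lemma 7.1]{dSPIII}.

\begin{lemma}\label{lemma:cubic}
There exists $\kappa \in \F^\times$ such that $t^3+pt+q$ does not split over $\F$ whenever $p \neq 0$ and $q^2=\kappa p^3$.
\end{lemma}

\begin{proof}
As $\F$ is perfect, an irreducible quadratic polynomial has a nonzero coefficient on $t$. After rescaling, we obtain an irreducible polynomial $t^2+t+r$. If $r=1$, we substitute $t+s$ for $t$ with $s \notin \{0,1\}$, which replaces $r$ with $r+s^2+s$. So we can assume that $r \notin \{0,1\}$. Set
$$g(t):=(t+1)(t^2+t+r)=t^3+(r+1)t+r \quad \text{and} \quad \kappa:=\frac{r^2}{(r+1)^3}\cdot$$
Suppose that $p \neq 0$ and $q^2=\kappa p^3$. Writing $p=c^2(r+1)$ with $c \in \F^\times$, we find $q=c^3r$. Then $t^3+pt+q=c^3g(t/c)$, which does not split.
\end{proof}

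The following identity takes the place of the trace orthogonality of two rank $1$ operators, which is used in \cite{dSPI} over fields that contain a non-square.

\begin{lemma}[Triangle Lemma]\label{lemma:triangle}
For $i \in \{1,2,3\}$, let $\varphi_i \otimes x_i \in S$ with $\varphi_i(x_i)=0$. If $\varphi_1(x_2)\varphi_2(x_1) \neq 0$, then
$$\varphi_1(x_2)\,\varphi_2(x_3)\,\varphi_3(x_1)=\varphi_2(x_1)\,\varphi_3(x_2)\,\varphi_1(x_3).$$
\end{lemma}

\begin{proof}
Let $\delta$ be the sum of the two sides, and set $p_{ij}:=\varphi_i(x_j)\varphi_j(x_i)$. Take $\lambda_1,\lambda_2,\lambda_3$ in $\F$. The operator $\sum_i \lambda_i\,\varphi_i \otimes x_i \in S$ is the composite of the maps
$$y \in V \mapsto (\lambda_i \varphi_i(y))_i \in \F^3 \quad \text{and} \quad (\mu_j)_j \in \F^3 \mapsto \sum_j \mu_j x_j \in V.$$
Composing them in the other order gives the $3$-by-$3$ matrix $(\lambda_i\varphi_i(x_j))_{i,j}$. The two composites have the same characteristic polynomial up to a power of $t$, so that of the matrix splits over $\F$. It equals $t^3+pt+q$, where
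$$p=p_{12}\lambda_1\lambda_2+p_{13}\lambda_1\lambda_3+p_{23}\lambda_2\lambda_3 \quad \text{and} \quad q=\delta\lambda_1\lambda_2\lambda_3.$$
Suppose that $\delta \neq 0$. We choose the $\lambda_i$ so that $p \neq 0$ and $q^2=\kappa p^3$, which contradicts Lemma \ref{lemma:cubic}.
\begin{itemize}
\item If $p_{13}p_{23} \neq 0$, take $\lambda_1:=p_{23}$ and $\lambda_2:=p_{13}$. Then $p=p_{12}p_{13}p_{23} \neq 0$ for every $\lambda_3$, and we adjust $\lambda_3$ so that $q$ is the square root of $\kappa p^3$.
\item Otherwise, we can assume that $p_{13}=0$, by exchanging the indices $1$ and $2$ if necessary. Take $\lambda_3:=1$. As $|\F|>2$, there is $\lambda_1 \neq 0$ such that $\gamma:=p_{12}\lambda_1+p_{23} \neq 0$. Then $p=\gamma\lambda_2$ and $q=\delta\lambda_1\lambda_2$, and we take $\lambda_2:=\delta^2\lambda_1^2/(\kappa\gamma^3)$. \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of Proposition \ref{prop:density}}

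Let $X$ be the set of the points of $\Omega$ that are not $S$-adapted. We assume that $|X|>3N/4$ and show that $S$ is a hurdle. For each $x \in X$, choose a nonzero form $\varphi_x \in L_x$ with $\varphi_x(x)=0$.

\vskip 2mm
\noindent \textbf{Step 1. Choosing a base point.} \\
By (G1), at most $|X|N/4$ pairs $(x,z) \in X^2$ satisfy $\varphi_x(z)=0$, and likewise for $\varphi_z(x)=0$. So more than $|X|N/4$ pairs satisfy $\varphi_x(z)\varphi_z(x) \neq 0$. We can therefore fix $x \in X$ such that
$$Z:=\{z \in X : \varphi_x(z)\varphi_z(x) \neq 0\}$$
has more than $N/4$ elements. By (G1), the set $Z$ spans $V$. Next, set
$$Y:=\{y \in X : \varphi_x(y) \neq 0\}.$$
Again by (G1), we have $|Y|>N/2$ and $Y$ spans $V$.

Let $y \in Y$, and pick $z \in Z$ with $\varphi_y(z) \neq 0$. The Triangle Lemma for $(x,z,y)$ gives
$$\varphi_x(z)\varphi_z(y)\varphi_y(x)=\varphi_z(x)\varphi_y(z)\varphi_x(y) \neq 0,$$
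so $\varphi_y(x) \neq 0$. As $x \notin Y$, we can rescale the forms $\varphi_y$ so that $\varphi_y(x)=\varphi_x(y)$ for all $y \in Y$.

\vskip 2mm
\noindent \textbf{Step 2. An alternating form.} \\
For $y$ and $y'$ in $Y$, the Triangle Lemma for $(x,y,y')$ now reduces to $\varphi_y(y')=\varphi_{y'}(y)$. Extract a basis $(y_1,\dots,y_n)$ of $V$ from $Y$, and define a bilinear form $B$ on $V$ by $B(y_i,-):=\varphi_{y_i}$. Its matrix in that basis is nonzero and symmetric, with zero diagonal, so $B$ is a nonzero alternating form. For $y \in Y$ and every $i$ we have
$$\varphi_y(y_i)=\varphi_{y_i}(y)=B(y_i,y)=B(y,y_i),$$
so $\varphi_y=B(y,-)$. Hence the quadratic map
$$Q : z \in V \longmapsto B(z,-) \otimes z \in \End(V)$$
sends $Y$ into $S$. If $\theta$ is a linear form on $\End(V)$ that vanishes on $S$, then $\theta \circ Q$ is a quadratic form that vanishes on $Y$, and it is zero by (G2). Therefore $Q(z) \in S$ for all $z \in V$.

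\vskip 2mm
\noindent \textbf{Step 3. The form $B$ has rank $2$.} \\
Otherwise its rank is at least $4$, and there are vectors $g_1,g_2,h_1,h_2$ such that $B(g_1,g_2)=0$ and $B(h_j,g_k)=\delta_{jk}$ for all $j,k$ in $\{1,2\}$. The space $S$ contains
$$Q(g_i+h_j)-Q(g_i)-Q(h_j)=B(g_i,-) \otimes h_j+B(h_j,-) \otimes g_i,$$
which maps $g_k$ to $\delta_{jk}\,g_i$. So every endomorphism of the plane $\Vect(g_1,g_2)$ is the restriction of an element of $S$. This is impossible because $\F$ is not quadratically closed.

\vskip 2mm
\noindent \textbf{Step 4. Conclusion.} \\
The subspace $P:=\{B(z,-) \mid z \in V\}$ of $V^\star$ has dimension $2$, and the radical $R$ of $B$ has codimension $2$ in $V$. Let $\varphi=B(z,-)$ be a nonzero element of $P$. Then $\Ker \varphi=\F z \oplus R$, and this space is spanned by the vectors $z+r$ with $r \in R$. Since $\varphi \otimes (z+r)=Q(z+r) \in S$ for all $r \in R$, we obtain $\varphi \otimes \Ker \varphi \subseteq S$. Thus $S$ is a hurdle. \qed

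\subsection{Proof of Theorem \ref{theo:hurdle}}

Let $(V_1,\dots,V_n)$ be a $2$-complex of $V$. As $n \geq 3$, the subspace $V_n$ is proper, and each of $V_1,\dots,V_{n-1}$ has codimension at least $2$. Choose a basis with $V_n \subseteq \Vect(e_1,\dots,e_{n-1})$, and a corresponding grid $\Omega$, which is then disjoint from $V_n$. Each codimension occurs at most twice among the $V_i$. By (G1), their union contains at most
$$2N\sum_{k \geq 2} 4^{-k}=\frac{N}{6}$$
points of $\Omega$. If $S$ is not a hurdle, Proposition \ref{prop:density} provides at least $N/4$ adapted vectors in $\Omega$, so one of them lies outside of that union. \qed

\end{document}
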